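# A mean-value proof of the Fujino–Fujisawa semipositivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino and Fujisawa proved that the Hodge metric induces a semipositive singular metric with zero Lelong numbers on every quotient line bundle of the extended lowest Hodge piece. We prove this theorem, and its generalization to kernels of Higgs fields, from the definition of a polarized variation of Hodge structure. The tools are the Cauchy–Schwarz inequality, the mean value inequality and the maximum principle. No degeneration theory and no bound on the Higgs field is used. The same method gives a short proof that the Hodge filtration extends by subbundles, a fact that the statement presupposes.

## 1. Introduction

Let $X$ be a complex manifold, $D\subset X$ a normal crossing divisor, and $j:X_0=X\setminus D\hookrightarrow X$ the inclusion. Let $V$ be a polarized variation of real or complex Hodge structure on $X_0$, with unipotent monodromies around $D$ and Hodge filtration $F_0^\bullet$.

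Let $\mathscr V$ be Deligne's canonical extension. It is filtered by the subbundles $F^p=j_*F_0^p\cap\mathscr V$, and we write $F^b$ for the smallest nonzero one. Let $\theta$ be the Higgs field of $\operatorname{Gr}_F\mathscr V=\bigoplus_pF^p/F^{p+1}$.

**Theorem** ([FF, Theorems 1.1 and 1.5], stated there for real variations). *Let $\mathscr L$ be either*

* *(A) a quotient line bundle of $F^b$, or*
* *(B) the dual of a line subbundle $\mathscr M\subset\operatorname{Gr}_F\mathscr V$ with $\theta(\mathscr M)=0$.*

*Then the Hodge metric on $\mathscr L|_{X_0}$ extends to a singular hermitian metric $h$ on $\mathscr L$ such that $\sqrt{-1}\,\Theta_h(\mathscr L)\ge0$ and the Lelong number of $h$ is zero everywhere.*

Concretely, let $s$ be a local generator of $\mathscr L^\vee$ and let $\|s\|$ be its Hodge norm. The claim is that the weight $\varphi=\log\|s\|$ extends across $D$ as a plurisubharmonic (psh) function, and that

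$$\nu(\varphi,x)=\liminf_{z\to x}\frac{\varphi(z)}{\log|z-x|}$$

vanishes at every point $x$.

### Previous proofs

The proof in [FF] uses the several-variable norm estimates of Cattani–Kaplan–Schmid [CKS]. It then uses Kollár's estimates [K] for the first and second derivatives of $\varphi$ after blowing up, and a limiting Stokes argument.

Brunebarbe [B] treats tame harmonic bundles. He uses the removable singularity theorem for psh functions in place of Stokes' theorem, and takes the growth of the metric from Simpson–Mochizuki theory. Schnell and Yang [SY] obtain semipositivity for $F^b$ from Schmid's norm estimates and the limit mixed Hodge structure. That logarithmic growth forces zero Lelong numbers is used in [FF] and again in [FT].

The difficulty is therefore to show that the Hodge metric grows and decays at most logarithmically. The simplest argument I know in the literature is that of Fujisawa [F, §3], based on Simpson [Si] and Sabbah–Schnell [SS]. It has four steps:

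1. Compute the Laplacian of $\log\|\theta\|$ using the curvature of $\operatorname{End}V$.
2. Bound it from below using the nilpotence of $\theta$.
3. Apply the Ahlfors–Schwarz lemma to bound $\theta$ in the Poincaré metric.
4. Integrate the resulting differential inequality for flat sections along paths.

The fact that the $F^p$ are subbundles is part of Schmid's nilpotent orbit theorem [S]. Its recent proofs [SS, De, F] use the bound on $\theta$ together with Hörmander's estimates or the Ohsawa–Takegoshi theorem.

### What is new

The theorem is not new. The contribution consists of two simplifications.

* **The four steps above are removed.** For a flat section $v$, one application of Cauchy–Schwarz shows that $\|v\|^{-2\varepsilon}$ is plurisuperharmonic for small $\varepsilon>0$. One application of the mean value inequality then gives the growth estimate, in all variables at once (Lemma 2).
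* **The nilpotent orbit theorem is not needed, even to set up the statement.** Section 5 deduces the subbundle property from the same lemmas and Skoda's integrability lemma, without solving a $\bar\partial$-equation.

I do not claim the pointwise inequalities of Lemma 1 as new. Part (a) is Griffiths' curvature computation [G]. Part (b) sharpens the known plurisubharmonicity of $\log\|v\|$ (see [SS]). Liu and Shen [LS, §8] recently proved such a sharpening for the trace of the Hodge metric in a flat basis, in order to construct bounded weights for Bergman kernels. Both parts are proved below.

Sections 2–4 contain the complete proof of the theorem as stated.

## 2. Two pointwise inequalities

A polarized complex variation of Hodge structure is a smooth bundle $V=\bigoplus_pH^p$ with a flat connection $\nabla$ and a flat hermitian form $Q$, subject to two conditions:

* the $H^p$ are $Q$-orthogonal, and $(-1)^pQ$ is positive definite on $H^p$;
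* $F_0^p=\bigoplus_{q\ge p}H^q$ is preserved by $\nabla^{0,1}$, and $\nabla^{1,0}$ maps its sections to forms with values in $F_0^{p-1}$.

A polarized real variation gives one by complexification. The Hodge metric is $\langle u,v\rangle=\sum_p(-1)^pQ(u_p,v_p)$, linear in $u$. The dual of $V$ is again a polarized variation, with $(H^p)^\vee$ in degree $-p$, and its Hodge metric is the dual metric.

We recall the standard structure equations. Restrict $V$ to a disc with coordinate $t$. Then

$$\nabla_{\partial_t}=\delta+A,\qquad \nabla_{\partial_{\bar t}}=\bar\delta+A^*,\qquad \partial_t\langle u,v\rangle=\langle\delta u,v\rangle+\langle u,\bar\delta v\rangle. \tag{1}$$

Here $\delta$ and $\bar\delta$ preserve each $H^p$, the bundle map $A$ sends $H^p$ to $H^{p-1}$, and $A^*$ is its adjoint. To see this, apply $\partial_t$ to $Q(u,v)$ for sections $u$ of $H^p$ and $v$ of $H^q$. The cases $q>p$ and $q<p-1$ exclude components of other degrees, the case $q=p-1$ identifies $A^*$, and the case $q=p$ gives the last formula.

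Under the isometry $H^p\cong F_0^p/F_0^{p+1}$, the operator $\bar\delta$ is the holomorphic structure and $\theta=A\,dt$. Flatness says $[\delta+A,\bar\delta+A^*]=0$. Its components of degree $-1$ and $0$ are

$$[\bar\delta,A]=0,\qquad [\bar\delta,\delta]=[A,A^*]. \tag{2}$$

Let $Y$ be the self-adjoint operator that multiplies $H^p$ by $2p$. Then $AY-YA=2A$. Fix $\varepsilon>0$ with $\varepsilon\|Y\|^2\le1$, where $\|Y\|$ is the operator norm. We allow psh functions to be identically $-\infty$.

**Lemma 1.**

*(a) If $s$ is a holomorphic section of $\operatorname{Gr}_{F_0}V$ with $\theta s=0$, then $\log\|s\|$ is psh.*

*(b) If $v$ is a nonzero flat section of $V$, then $-\|v\|^{-2\varepsilon}$ is psh.*

*Proof.* It suffices to work on a disc.

(a) Put $g=\|s\|^2$. Since $\bar\delta s=As=0$, equation (2) gives $\bar\delta\delta s=AA^*s$. Hence

$$g_t=\langle\delta s,s\rangle,\qquad g_{t\bar t}=\|\delta s\|^2+\|A^*s\|^2.$$

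Thus $|g_t|^2\le g\,g_{t\bar t}$, so $\log g$ is subharmonic where $s\neq0$. At a zero of $s$ the sub-mean value inequality is trivial.

(b) Put $g=\|v\|^2$. Since $\delta v=-Av$ and $\bar\delta v=-A^*v$, equations (1) and (2) give

$$g_t=-2\langle Av,v\rangle,\qquad g_{t\bar t}=2\|Av\|^2+2\|A^*v\|^2.$$

From $AY-YA=2A$ we get

$$2(1+\varepsilon)\langle Av,v\rangle=\langle Av,\;v-\varepsilon Yv\rangle+\langle v+\varepsilon Yv,\;A^*v\rangle.$$

By Cauchy–Schwarz and the parallelogram law,

$$(1+\varepsilon)^2|g_t|^2\le\big(\|Av\|^2+\|A^*v\|^2\big)\cdot2\big(\|v\|^2+\varepsilon^2\|Yv\|^2\big)\le(1+\varepsilon)\,g\,g_{t\bar t}.$$

Therefore

$$(-g^{-\varepsilon})_{t\bar t}=\varepsilon g^{-\varepsilon-2}\big(g\,g_{t\bar t}-(1+\varepsilon)|g_t|^2\big)\ge0.\qquad\square$$

## 3. Behaviour near the boundary

Fix $x\in D$. Choose a unit coordinate polydisc $\Delta^n$ centred at $x$ in which $D\subset\{z_1\cdots z_n=0\}$. Put

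$$U=\{z:\ |z_j|<e^{-2\pi}\text{ for all }j\},\qquad U^*=U\cap(\Delta^*)^n,\qquad L=-\log|z_1\cdots z_n|.$$

On $U^*$ the function $L$ is pluriharmonic and $L>2\pi$. In particular, multiplicative constants can be absorbed into powers of $L$.

Let $\mathbb H$ be the upper half-plane, and cover $(\Delta^*)^n$ by $\mathbb H^n$ via $z_j=e^{2\pi iw_j}$. Let $(v_\alpha)$ be a basis of the flat sections of $V$ on $\mathbb H^n$. Let $N_j$ be the nilpotent logarithm of the monodromy for $w_j\mapsto w_j+1$. It is zero if $\{z_j=0\}\not\subset D$. By definition, $\mathscr V|_{\Delta^n}$ has the frame

$$e_\alpha=\exp\Big(-\sum_jw_jN_j\Big)v_\alpha.$$

Let $|\cdot|_e$ be the smooth metric on $\mathscr V|_{\Delta^n}$ for which this frame is orthonormal.

**Lemma 2.** *There is $k>0$ such that every vector $\xi$ in a fibre of $V$ over $U^*$ satisfies*

$$L^{-k}|\xi|_e\le\|\xi\|\le L^k|\xi|_e. \tag{3}$$

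*Proof.* Every point of $U^*$ has a lift $w$ with $|\operatorname{Re}w_j|\le\frac12$ and $y_j:=\operatorname{Im}w_j>1$. We have $L=2\pi\sum_j y_j$, so $|w_j|\le L$. The polydisc

$$B=\{\zeta:\ |\zeta_j-w_j|<y_j\text{ for all }j\}$$

lies in $\mathbb H^n$ and has volume at most $L^{2n}$. Since $|w_j-i|\le y_j-\frac12$, it contains the fixed polydisc $K=\{\zeta:\ |\zeta_j-i|<\frac12\text{ for all }j\}$.

By Lemma 1(b), the positive function $u=\|v_\alpha\|^{-2\varepsilon}$ is plurisuperharmonic on $\mathbb H^n$. The mean value inequality, applied to concentric polydiscs exhausting $B$, gives

$$u(w)\ \ge\ \frac1{\operatorname{vol}B}\int_Bu\ \ge\ L^{-2n}\int_Ku.$$

The last integral is a positive constant. Thus $\|v_\alpha(w)\|\le CL^{n/\varepsilon}$ with $C$ independent of $w$.

The $N_j$ commute and are nilpotent, so each $e_\alpha$ is a combination of the $v_\beta$ with coefficients polynomial in $w$. Hence $\|e_\alpha\|$ is bounded by a power of $L$, which gives the upper bound in (3).

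The dual frame $(e_\alpha^*)$ is the canonical frame of the dual variation. So $\|e^*_\alpha\|$ is also bounded by a power of $L$, and $|e_\alpha^*(\xi)|\le\|e_\alpha^*\|\,\|\xi\|$ gives the lower bound. $\square$

The next lemma is classical. It uses the removable singularity theorem: a psh function on the complement of a hypersurface, locally bounded above near the hypersurface, has a unique psh extension [D1, I.5.24].

**Lemma 3.** *A psh function $\varphi$ on $U^*$ with $\varphi\le k\log L$ extends to a psh function on $U$.*

*Proof.* Fix $0<\rho<e^{-2\pi}$, and let $M$ be the maximum of $\varphi$ on the torus $|z_1|=\dots=|z_n|=\rho$. For $\eta>0$, the psh function $\varphi-\eta L$ tends to $-\infty$ as any coordinate tends to $0$. The maximum principle, applied in each variable in turn, gives $\varphi-\eta L\le M$ whenever $0<|z_j|\le\rho$ for all $j$. Let $\eta\to0$. Then $\varphi\le M$ there, and the removable singularity theorem applies. $\square$

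## 4. Proof of the theorem

Case (A) is a special case of (B). Indeed, $\mathscr L^\vee$ is a line subbundle of $(F^b)^\vee=\operatorname{Gr}_F^{-b}(\mathscr V^\vee)$, compatibly with the Hodge metrics. The Higgs field kills it because $\operatorname{Gr}_F^{-b-1}(\mathscr V^\vee)=0$.

In case (B), let $s$ be a local generator of $\mathscr M$ and put $\varphi=\log\|s\|$. Off $D$ this function is psh by Lemma 1(a), and it is smooth, so its Lelong numbers vanish there.

Let $x\in D$. Take the chart of Section 3 so small that $s$ generates $\mathscr M$ on $\Delta^n$. The inequalities (3) pass to the induced norms on subspaces, quotients and orthogonal direct sums, so they hold on $\operatorname{Gr}_F\mathscr V$. Since $\mathscr M$ is a subbundle, $|s|_e$ is continuous and positive on the compact set $\overline U$. After increasing $k$, we obtain

$$|\varphi|\le k\log L\qquad\text{on }U^*.$$

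By Lemma 3, $\varphi$ extends to a psh function on $U$. On the diagonal $z=(t,\dots,t)$ we have $L=-n\log|t|$, so $\varphi(z)/\log|z|\to0$ as $t\to0$. Lelong numbers are nonnegative, hence $\nu(\varphi,x)=0$.

Two psh functions that agree almost everywhere are equal. So these local extensions agree with the Hodge weights on $X_0$, and on overlaps they differ by the logarithms of the absolute values of the transition functions. They define the required metric $h$ on $\mathscr M^\vee$, with

$$\sqrt{-1}\,\Theta_h=2\sqrt{-1}\,\partial\bar\partial\varphi\ge0.\qquad\blacksquare$$

## 5. Complement: the $F^p$ are subbundles

The statement of the theorem presupposes this fact, which [FF] quotes from [S, (4.12)]. Lemmas 1–3 did not use it, and we now deduce it from them. We need two further textbook facts.

* **Skoda's lemma** [D2, (5.6)]. If $\psi$ is psh and $\nu(\psi,x)<1$, then $e^{-2\psi}$ is integrable near $x$.
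* A square-integrable holomorphic function on the complement of a hypersurface extends holomorphically across it.

**Proposition.** *Each $F_0^p$ extends to a holomorphic subbundle of $\mathscr V$, and this subbundle is $j_*F_0^p\cap\mathscr V$.*

*Proof.* If a subbundle $G$ extends $F_0^p$, then $G=j_*F_0^p\cap\mathscr V$, because a section of $\mathscr V/G$ that vanishes off $D$ is zero. So the problem is local, and we use the notation of Section 3. By continuity, it suffices to extend $F_0^p|_{U^*}$ to a neighbourhood of $0$.

Let $r=\operatorname{rank}F_0^p>0$. The line bundle $\bigwedge^rF_0^p$ is the smallest nonzero step of the Hodge filtration of $\bigwedge^rV$, whose canonical extension is $\bigwedge^r\mathscr V$. The Plücker embedding is closed, so it suffices to extend this line subbundle. We may therefore assume that $p=b$ and that $F_0^b$ has rank one.

Let $s_\alpha$ be the restriction of $e_\alpha^*$ to $F_0^b$. It is a holomorphic section of $(F_0^b)^\vee=\operatorname{Gr}^{-b}_{F_0}(V^\vee)$ and is killed by the Higgs field. For $0\ne\xi\in F_0^b$ we have $\|s_\alpha\|=|e_\alpha^*(\xi)|/\|\xi\|$. So Lemma 2 gives

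$$L^{-2k}\le\sum_\alpha\|s_\alpha\|^2\le L^{2k}\qquad\text{on }U^*. \tag{4}$$

By Lemmas 1(a) and 3, each $\psi_\alpha=\log\|s_\alpha\|$ extends to a psh function on $U$. In particular, $\|s_\alpha\|$ is bounded near $0$.

Suppose that every $\nu(\psi_\alpha,0)$ were positive, counting it as $+\infty$ when $s_\alpha\equiv0$. Then, for some $c>0$, we would have $\|s_\alpha\|\le|z|^c$ near $0$ for all $\alpha$. This contradicts the lower bound in (4) on the diagonal. So we may assume $\nu(\psi_1,0)=0$.

The meromorphic functions $f_\alpha=s_\alpha/s_1$ on $U^*$ satisfy $|f_\alpha|^2\le Ce^{-2\psi_1}$ near $0$. By Skoda's lemma they are square-integrable there. Hence, near $0$, they extend holomorphically, first across $\{s_1=0\}\subset U^*$ and then across $\{z_1\cdots z_n=0\}$.

Since $f_1=1$, the holomorphic section $\sum_\alpha f_\alpha e_\alpha$ of $\mathscr V$ vanishes nowhere. At points of $U^*$ where $s_1\neq0$, it equals $\xi/e_1^*(\xi)$ for $0\neq\xi\in F_0^b$. These points are dense, so the section spans the required extension of $F_0^b$. $\square$

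## References

[B] Y. Brunebarbe, *Semi-positivity from Higgs bundles*, arXiv:1707.08495.

[CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986), 457–535.

[D1] J.-P. Demailly, *Complex analytic and differential geometry*, online book, 2012.

[D2] J.-P. Demailly, *Analytic methods in algebraic geometry*, International Press and Higher Education Press, 2012.

[De] Y. Deng, *On the nilpotent orbit theorem of complex variations of Hodge structure*, Forum Math. Sigma 11 (2023), e106.

[F] T. Fujisawa, *A remark on the nilpotent orbit theorem for unipotent complex variations of Hodge structure*, arXiv:2209.01343.

[FF] O. Fujino, T. Fujisawa, *On semipositivity theorems*, arXiv:1701.02039.

[FT] O. Fujino, S. Takayama, *Metric nefness of direct image sheaves under weakly semi-stable Kähler morphisms*, arXiv:2611.10391.

[G] P. Griffiths, *Periods of integrals on algebraic manifolds, III*, Publ. Math. IHÉS 38 (1970), 125–180.

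[K] J. Kollár, *Subadditivity of the Kodaira dimension: fibers of general type*, Adv. Stud. Pure Math. 10 (1987), 361–398.

[LS] K. Liu, Y. Shen, *Algebraicity, Hodge gradings, and the geometry of period images*, arXiv:2611.04471.

[S] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973), 211–319.

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990), 713–770.

[SS] C. Sabbah, C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.

[SY] C. Schnell, R. Yang, *Hodge modules and singular Hermitian metrics*, arXiv:2003.09064.
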